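\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\def\R{\mathbb{R}}

\title{Equilibrium Market Areas Without Derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives an elementary proof that the spatial model of Lanzara and Santacesaria, in which a continuum of farmers sells to finitely many cities, has a unique equilibrium. With immobile labor, existence follows by raising prices as far as possible without creating excess supply, and uniqueness by looking at the city whose Voronoi weight rises most. With mobile labor, the population supported by a rural location falls as welfare rises. This pointwise inequality replaces the shape derivative of the original proof and removes its smoothness assumptions. The same reasoning extends the comparative statics of urban population to all shipping costs. When the two goods are complements, existence requires a mild condition on distances, which we identify exactly.
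\end{abstract}

\section{Introduction}

This paper gives a short proof of the main result of Lanzara and Santacesaria \cite{ls}: an economy in which farmers choose where to sell their crop, and thereby divide the plane into market areas, has one and only one equilibrium. The result comes in two versions, for immobile labor \cite[Theorem 1]{ls} and for mobile labor \cite[Theorem 3]{ls}. We prove both.

The difficulty is that borders move when prices do. The original proofs handle this by differentiation. For immobile labor, they introduce a cost function, differentiate it under the integral sign, link its gradient to excess demand through Roy's identity, and find a change of variables that makes it strictly concave. For mobile labor, they differentiate total population with respect to welfare. This calls for a theorem from shape optimization, diffeomorphisms built on tubular neighborhoods of the borders, and a pairing of the resulting boundary integrals.

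We never need to know how fast a border moves, only in which direction. With immobile labor, the market of city $i$ clears when
\[
p_i^{\sigma}\times(\text{farm goods delivered to } i)=\text{manufacturing output of } i,
\]
where $p_i$ is the local price of farm goods and $\sigma>0$ is the elasticity of substitution. Between two price vectors, the city whose attractiveness rises most has a higher price and loses no farmer, so the equation cannot hold at both. This is uniqueness. For existence, we maximize the sum of prices subject to no market being in excess supply. A city left with excess demand could raise its price, because this only takes supply away from the others.

With mobile labor, we attribute to each rural location its farmers and the urban workers whom they feed. As the common level of welfare rises, the location holds fewer farmers, and these can only switch to a less productive city, where each of them feeds fewer workers. Population therefore falls location by location, and no boundary term arises. The analytic tools in the two proofs are dominated convergence, compactness in $\R^n$, and the intermediate value theorem.

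The argument yields somewhat more than the original. The mobile case needs no smoothness of distances or of land productivity, and the comparative statics of \cite[Theorem 2]{ls}, stated there for large shipping costs, hold for all shipping costs. Two points in the original statements also have to be made precise. First, when the goods are complements, existence can fail for distance functions that put a city at a disadvantage everywhere, even at its own site. We prove existence for every geography in which it can hold for all populations (Section \ref{sec:existence}). Second, prices at vacant sites are in general not determined, and the welfare condition at those sites must be a weak inequality (Section \ref{sec:discussion}).

\paragraph{Related literature.}
The model and the three theorems are due to \cite{ls}, whose proofs are the only ones we know. We also follow that paper in solving the mobile case at a given welfare level before imposing the population constraint, and the closed-form prices and populations of that step appear there.

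The order arguments that we use are classical in other settings. Singling out the largest price change is the textbook route to uniqueness under gross substitution \cite[Section 17.F]{mwg}. Versions for weak substitution are developed in \cite{rheinboldt, berry, galichon}, and \cite[Appendix D.5]{ls} applies \cite{berry} to a variant of the model in which the goods are substitutes and farmers consume at home. Obtaining a solution as a maximal subsolution is Perron's method. Raising one weight at a time is the idea of Oliker and Prussner \cite{oliker}; see \cite[Section 4.2]{merigot} for its use with weighted Voronoi cells. The direction in which farmers switch cities is an instance of single crossing \cite{milgrom}. Our contribution is to show that these ideas suffice for the model of \cite{ls}, and in particular that its population is monotone pointwise. No result from these works is assumed below.

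Related partitions arise in optimal transport. In a model with queues, \cite{crippa} prove uniqueness by comparing unions of cells, an argument close in spirit to our Proposition \ref{prop:comparison}. Duality is used for a problem with storage fees in \cite{bansil}, and convex minimization is combined with Brouwer's theorem in the city model of \cite{achdou}.

\paragraph{Structure of the paper.}
Sections \ref{sec:voronoi} and \ref{sec:model} recall the geometry and the economy. Sections \ref{sec:immobile} and \ref{sec:mobile} state the results for immobile and mobile labor, and Section \ref{sec:conclusions} offers closing remarks. All proofs are in Appendices \ref{app:intermediate} and \ref{app:proofs}.

\section{Additively Weighted Voronoi Diagrams}\label{sec:voronoi}

The countryside is a bounded open set $X\subset\R^2$ containing the cities $s_1,\dots,s_n$. Distance to $s_i$ is measured by a continuous function $d_i\colon\R^2\to[0,\infty)$, and $D$ denotes a common upper bound for these functions on $X$. Given weights $\lambda\in\R^n$, the \textbf{Voronoi region} of $s_i$ is
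\[
\Omega_i(\lambda)=\{x\in X: d_i(x)-\lambda_i<d_j(x)-\lambda_j \text{ for all } j\neq i\}.
\]
The regions are open and disjoint, and some may be empty.

In \cite{ls} the distances are \emph{admissible} in the sense of \cite{geiss}. We assume only one part of that definition: for $i\ne j$, the Lebesgue measure of $\{x\in X: d_i(x)-d_j(x)<\gamma\}$ is a continuous function of $\gamma\in\R$. The next lemma contains all the geometry that we need.

\begin{lemma}\label{lem:voronoi}
Let $\lambda,\lambda'\in\R^n$.
\begin{enumerate}[(i)]
\item Almost every $x\in X$ belongs to some $\Omega_i(\lambda)$, and remains in the region of $s_i$ for all weights close enough to $\lambda$.
\item If $\lambda_i'-\lambda_i\geq\lambda_j'-\lambda_j$ for all $j$, then $\Omega_i(\lambda)\subseteq\Omega_i(\lambda')$.
\end{enumerate}
\end{lemma}

\section{The Economic Model}\label{sec:model}

\subsection{Setup}

City $s_i$ has $L^M_i>0$ workers, each producing $y_i>0$ units of a manufactured good. This good is traded at no cost, and we normalize its price to one. Farmers have density $L^A(x)$, and each produces $y^a(x)$ units of a farm good. Both functions are continuous and positive, and total farm output $A=\int_X y^aL^A\,dx$ is finite. Of each unit shipped from $x$ to $s_i$, the amount $e^{-\delta d_i(x)}$ arrives, where $\delta>0$. It sells there at the price $p_i>0$. Farmers consume in the city where they sell.

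\subsection{Consumption and Trading Problems}

Utility is $((c^m)^\alpha+(c^a)^\alpha)^{1/\alpha}$, with $\alpha<1$ and $\alpha\neq0$. Put
\[
\rho=\frac{\alpha}{1-\alpha},\qquad \sigma=1+\rho=\frac1{1-\alpha}>0.
\]
An agent with income $\omega$ who faces the farm price $t$ buys $\omega/(t(1+t^\rho))$ units of the farm good and spends the rest on manufactures. Her utility is $v(t)\,\omega$, where $v(t)=(1+t^{-\rho})^{1/\rho}$.

A worker in $s_i$ earns $y_i$. A farmer at $x$ who sells in $s_i$ earns $p_iy^a(x)e^{-\delta d_i(x)}$, so her best choice of market gives her the utility
\begin{equation}\label{eq:farmer}
V(x,p)=y^a(x)\max_i e^{\delta(\lambda_i-d_i(x))},
\end{equation}
where
\begin{equation}\label{eq:weight}
\lambda_i=w(p_i),\qquad w(t)=\frac1\delta\log\big(t\,v(t)\big)=\frac{1}{\delta\rho}\log(1+t^\rho).
\end{equation}
The market area of $s_i$ is thus $\Omega_i(\lambda)$. For either sign of $\alpha$, the function $w$ is continuous and strictly increasing. Its limit $w(\infty)$ is $+\infty$ if $\alpha>0$ and $0$ if $\alpha<0$.

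\subsection{Excess Demands and Equilibrium}

Deliveries to $s_i$ amount to
\[
Q_i(p)=\int_{\Omega_i(\lambda)}y^a(x)L^A(x)e^{-\delta d_i(x)}\,dx\leq A.
\]
By Lemma \ref{lem:voronoi}(i) and dominated convergence, $Q_i$ is continuous in $p$. Total income in market $i$ is $y_iL_i^M+p_iQ_i(p)$, so its excess demand for the farm good is
\[
Z_i(p)=\frac{y_iL_i^M+p_iQ_i(p)}{p_i(1+p_i^\rho)}-Q_i(p)
=\frac{y_iL^M_i-p_i^\sigma Q_i(p)}{p_i(1+p_i^\rho)}.
\]
Since all agents exhaust their budgets, the excess demand for manufactures is $-\sum_ip_iZ_i(p)$. The requirement that all markets clear, which is \cite[Definition 2]{ls}, therefore takes the following form.

\begin{definition}
An \emph{equilibrium with immobile labor} is a vector $p\in(0,\infty)^n$ such that
\begin{equation}\label{eq:clear}
p_i^\sigma Q_i(p)=y_iL^M_i,\qquad i=1,\dots,n.
\end{equation}
\end{definition}

\section{Equilibrium With Immobile Labor}\label{sec:immobile}

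\subsection{Existence and Uniqueness}\label{sec:existence}

When $\alpha<0$ the weights are bounded above, so a high price can offset only a limited disadvantage in distance. In that case existence depends on the condition
\begin{equation}\label{eq:near}
\inf_{x\in X}\Big(d_i(x)-\min_j d_j(x)\Big)=0,\qquad i=1,\dots,n.
\end{equation}
It holds whenever $d_i(s_i)=0$ for all $i$, and hence for every distance in the usual sense.

\begin{theorem}\label{thm:immobile}
For every $\delta>0$ there is at most one equilibrium with immobile labor. An equilibrium exists if $0<\alpha<1$, and also if $\alpha<0$ and \eqref{eq:near} holds.
\end{theorem}

The proof is in Appendix \ref{app:proofs}. Its uniqueness part rests on Proposition \ref{prop:comparison}: between two equilibria, the city whose weight rises most must have gained workers.

Condition \eqref{eq:near} is absent from \cite[Theorem 1]{ls}.\footnote{The proof given there lets the transformed prices $e^{\delta\lambda_i}$ range over $(1,\infty)$, which is their range when $\alpha>0$. For $\alpha<0$ they range over $(0,1)$.} It does not follow from admissibility, which is preserved when a large constant is added to one of the $d_i$. The next proposition shows that no weaker condition on the geography can replace it.

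\begin{proposition}\label{prop:sharp}
If $\alpha<0$ and \eqref{eq:near} fails, then there is no equilibrium once all urban populations are sufficiently large.
\end{proposition}

\subsection{Comparative Statics}

The comparison that gives uniqueness also describes the effect of urban growth.

\begin{theorem}\label{thm:cs}
Let $\lambda$ and $\lambda'$ be equilibrium weights before and after an increase in $L^M_i$, with all other data fixed. Then
\[
0\leq\lambda_j'-\lambda_j<\lambda_i'-\lambda_i\quad\text{for all } j\neq i,
\qquad\text{and}\qquad \Omega_i(\lambda)\subseteq\Omega_i(\lambda').
\]
\end{theorem}

In particular, the weights are monotone in $L^M_i$, and therefore differentiable almost everywhere. Taking difference quotients gives $\partial\lambda_i/\partial L^M_i\geq\partial\lambda_j/\partial L^M_i$ wherever the derivatives exist. This is the inequality of \cite[Theorem 2]{ls}, without the restrictions that $\alpha$ be positive and $\delta$ large.

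\section{Equilibrium With Mobile Labor}\label{sec:mobile}

\subsection{Setup and Definition}

Now let people choose their location and sector. As in \cite[Theorem 3]{ls}, we take $0<\alpha<1$ and
\begin{equation}\label{eq:returns}
y^a(x)=a(x)L^A(x)^{\beta-1},\qquad 0<\beta<1,
\end{equation}
where $a$ is continuous and $0<a_{\min}\leq a\leq a_{\max}<\infty$. Urban sites may be vacant. Rural locations cannot, since output per farmer there would be infinite.

\begin{definition}\label{def:mobile}
An \emph{equilibrium with mobile labor} consists of a welfare level $\bar V>0$, prices $p\in(0,\infty)^n$, urban populations $L^M_i\geq0$, and a continuous, positive, integrable density $L^A$, such that \eqref{eq:clear} holds with $y^a$ given by \eqref{eq:returns}, and
\begin{align}
y_iv(p_i)&\leq\bar V\quad\text{for all $i$, with equality if } L^M_i>0,\label{eq:urban}\\
V(x,p)&=\bar V\quad\text{for all } x\in X.\label{eq:rural}
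\end{align}
Its \emph{total population} is $\sum_iL^M_i+\int_XL^A\,dx$.
\end{definition}

\subsection{The Voronoi Weights}

Let $y_{\max}=\max_iy_i$. For $\bar V>y_{\max}$, the price at which a worker in $s_i$ attains utility $\bar V$ is
\begin{equation}\label{eq:pi}
\pi_i(\bar V)=\big((\bar V/y_i)^\rho-1\big)^{-1/\rho}.
\end{equation}
It is strictly decreasing in $\bar V$ and strictly increasing in $y_i$. We write $\lambda(\bar V)$ for the weights at these prices, and $\Omega_i(\bar V)$ for the corresponding regions. As welfare rises, no farmer switches to a more productive city.

\begin{lemma}\label{lem:switch}
If $y_{\max}<\bar V<\bar V'$ and $x\in\Omega_i(\bar V)\cap\Omega_j(\bar V')$, then $y_j\leq y_i$.
\end{lemma}

\subsection{Existence and Uniqueness}

\begin{theorem}\label{thm:mobile}
For all $0<\alpha<1$, $\delta>0$ and $\bar L>0$, there is an equilibrium with mobile labor whose total population is $\bar L$. It is unique apart from the prices at vacant sites, which can be set equal to $\pi_i(\bar V)$.
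\end{theorem}

This is \cite[Theorem 3]{ls} without the hypotheses $d_i\in C^2$ and $a\in C^1$. Proposition \ref{prop:open} finds the equilibrium for a given $\bar V$, in which each farmer selling in $s_i$ feeds $\pi_i(\bar V)^\rho$ urban workers. By Lemma \ref{lem:switch}, this number falls with $\bar V$ even for a farmer who changes market. The density of farmers falls too, so at most one welfare level is compatible with $\bar L$. Appendix \ref{app:proofs} gives the details.

\subsection{Discussion}\label{sec:discussion}

At vacant sites, \cite[Definition 3]{ls} writes \eqref{eq:urban} as a strict inequality, whereas the equilibrium constructed in that paper has $p_i=\pi_i(\bar V)$, and hence equality, at every site. Definition \ref{def:mobile} allows both, so our uniqueness statement covers both readings.

Nothing is traded at a vacant site, and its price can be raised above $\pi_i(\bar V)$ as long as this attracts no farmers. Doing so gives the strict inequality, unless every increase would attract some. In that borderline case, uniqueness shows that the strict version has no solution. An example is two sites with Euclidean distances and $y_1>y_2$, at the welfare level where $\lambda_1-\lambda_2=|s_1-s_2|$.

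\section{Conclusions}\label{sec:conclusions}

The existence and uniqueness of equilibrium market areas rest on two geometric facts: almost no farmer is indifferent between markets, and a city whose weight rises most loses no territory. The shape and regularity of borders play no role. Shape derivatives remain useful for measuring how strongly borders respond to a shock, as in the extension of \cite{ls} to urban spillovers, which we have not considered.

\appendix

\section{Intermediate Results and Proofs}\label{app:intermediate}

\subsection{Voronoi Regions}

\begin{proof}[Proof of Lemma \ref{lem:voronoi}]
(i) For $i\neq j$, the set $\{x\in X: d_i-d_j=\gamma\}$ lies in $\{x\in X:\gamma\leq d_i-d_j<\gamma+\varepsilon\}$, whose measure tends to zero with $\varepsilon$ by assumption. So for almost every $x$ the numbers $d_i(x)-\lambda_i$ are distinct, and their order survives small changes in $\lambda$.

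(ii) If $x\in\Omega_i(\lambda)$, then $d_i(x)-d_j(x)<\lambda_i-\lambda_j\leq\lambda_i'-\lambda_j'$ for all $j\neq i$.
\end{proof}

\subsection{Immobile Labor}

\begin{proposition}\label{prop:comparison}
Let $p$ and $p'$ be equilibria for the urban populations $L^M$ and $L'^M$, with all other data the same. If $\lambda_k'-\lambda_k=\max_j(\lambda'_j-\lambda_j)>0$, then $L'^M_k>L^M_k$.
\end{proposition}

\begin{proof}
We have $p_k'>p_k$ because $w$ is increasing, $Q_k(p')\geq Q_k(p)$ by Lemma \ref{lem:voronoi}(ii), and $Q_k(p)>0$ by \eqref{eq:clear}. Hence $y_kL'^M_k=(p_k')^\sigma Q_k(p')>p_k^\sigma Q_k(p)=y_kL^M_k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Suppose that $d_k-\min_jd_j\geq\eta>0$ on $X$. In equilibrium $p_j^\sigma\geq y_jL^M_j/A$ for every $j$. Since $w(\infty)=0$, all weights lie in $(-\eta,0)$ when the urban populations are large. Every farmer then strictly prefers a nearest city to $s_k$. Thus $Q_k(p)=0$, contrary to \eqref{eq:clear}.
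\end{proof}

\subsection{Mobile Labor}

\begin{proof}[Proof of Lemma \ref{lem:switch}]
By \eqref{eq:weight} and \eqref{eq:pi},
\[
e^{\delta\rho(\lambda_j(\bar V)-\lambda_i(\bar V))}
=\frac{1+\pi_j(\bar V)^\rho}{1+\pi_i(\bar V)^\rho}
=1+\frac{y_j^\rho-y_i^\rho}{\bar V^\rho-y_j^\rho}.
\]
If $y_j>y_i$, this decreases in $\bar V$. A farmer who prefers $s_i$ to $s_j$ at $\bar V$ then still does so at $\bar V'$, contradicting $x\in\Omega_j(\bar V')$.
\end{proof}

\begin{proposition}\label{prop:open}
An equilibrium with mobile labor and welfare $\bar V$ exists if and only if $\bar V>y_{\max}$. It is unique apart from prices at vacant sites, and is given by $p_i=\pi_i(\bar V)$ and
\begin{align}
L^A(x)&=g(x,\bar V):=\Big(a(x)\max_i\frac{\pi_i(\bar V)}{y_i}\,e^{-\delta d_i(x)}\Big)^{\frac1{1-\beta}},\label{eq:LA}\\
L^M_i&=\pi_i(\bar V)^\rho\int_{\Omega_i(\bar V)}g(x,\bar V)\,dx.\label{eq:LM}
\end{align}
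\end{proposition}

\begin{proof}
Since $v$ decreases strictly from $\infty$ to $1$, condition \eqref{eq:urban} says that $\bar V>y_{\max}$ and $p_i\geq\pi_i$, with equality at inhabited sites. By \eqref{eq:clear}, vacant sites receive no deliveries, so almost every farmer sells at an inhabited site. Lowering the prices at vacant sites to $\pi_i$ changes neither the choice nor the utility of these farmers. It therefore preserves \eqref{eq:clear} and, by continuity in $x$, also \eqref{eq:rural}. So we may take $p=\pi$, and then \eqref{eq:urban} holds for any populations.

At these prices $e^{\delta\lambda_i}=\pi_iv(\pi_i)=\bar V\pi_i/y_i$. By \eqref{eq:farmer}, condition \eqref{eq:rural} becomes
\[
y^a(x)\max_i\frac{\pi_i}{y_i}\,e^{-\delta d_i(x)}=1,
\]
which by \eqref{eq:returns} is equivalent to \eqref{eq:LA}. On $\Omega_i$ the maximum is attained at $i$, so $Q_i=(y_i/\pi_i)\int_{\Omega_i}g\,dx$, and \eqref{eq:clear} is equivalent to \eqref{eq:LM}. Finally, $g(\cdot,\bar V)$ is continuous and lies between two positive constants, so these formulas do define an equilibrium.
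\end{proof}

\section{Proofs of the Main Theorems}\label{app:proofs}

\subsection{Proof of Theorem \ref{thm:immobile}}

\begin{proof}
\textit{Uniqueness.} Two distinct equilibria can be labeled so that $\max_j(\lambda_j'-\lambda_j)>0$. As they have the same populations, this contradicts Proposition \ref{prop:comparison}.

\textit{Existence.} Choose $\varepsilon>0$ with $\varepsilon^\sigma A\leq\min_iy_iL^M_i$, and let
\[
K=\{p\in[\varepsilon,\infty)^n: p_i^\sigma Q_i(p)\leq y_iL^M_i\text{ for all } i\}.
\]
This set is closed and contains $(\varepsilon,\dots,\varepsilon)$. We check below that it is bounded, so some $p\in K$ maximizes $\sum_ip_i$. If the $i$th inequality were strict at $p$, it would remain true after a small increase in $p_i$. The others would remain true as well, because the other prices are unchanged and their regions can only shrink. This contradicts maximality, so $p$ satisfies \eqref{eq:clear}.

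Suppose that $K$ is unbounded. Then it contains a sequence along which $p_i\to\infty$ for $i$ in a nonempty set $I$, while the other prices stay below a constant $P>0$. By the definition of $K$, we have $Q_i(p)\to0$ for $i\in I$. Fix $k\in I$, and choose $0<\eta<w(\infty)-w(P)$ such that the open set
\[
U=\{x\in X: d_k(x)-\min_jd_j(x)<\eta\}
\]
is nonempty. If $\alpha>0$ we can take $\eta>D$, and if $\alpha<0$ any $\eta$ in the interval works by \eqref{eq:near}. Far along the sequence, $\lambda_k-\lambda_j>\eta$ for all $j\notin I$, so every farmer in $U$ prefers $s_k$ to all cities outside $I$. By Lemma \ref{lem:voronoi}(i),
\[
\sum_{i\in I}Q_i(p)\geq e^{-\delta D}\int_Uy^aL^A\,dx>0.
\]
This is a contradiction, since the left side tends to zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cs}}

\begin{proof}
If some weight fell, Proposition \ref{prop:comparison} with the two equilibria exchanged would show that some city had lost workers. So $\lambda'_j\geq\lambda_j$ for all $j$. By \eqref{eq:clear} the two price vectors differ, and hence $\max_j(\lambda_j'-\lambda_j)>0$. By Proposition \ref{prop:comparison}, only $i$ can attain this maximum. The inclusion follows from Lemma \ref{lem:voronoi}(ii).
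\end{proof}

\subsection{Proof of Theorem \ref{thm:mobile}}

\begin{proof}
By Proposition \ref{prop:open} and Lemma \ref{lem:voronoi}(i), total population at welfare $\bar V$ is
\[
N(\bar V)=\int_X\ell(x,\bar V)\,dx,\qquad\text{where }\
\ell(x,\bar V)=\big(1+\pi_i(\bar V)^\rho\big)\,g(x,\bar V)\ \text{ for } x\in\Omega_i(\bar V).
\]
It suffices to show that $N$ is a bijection from $(y_{\max},\infty)$ onto $(0,\infty)$.

\textit{Monotonicity.} Let $\bar V<\bar V'$. Almost every $x$ lies in $\Omega_i(\bar V)\cap\Omega_j(\bar V')$ for some $i$ and $j$, possibly equal. Lemma \ref{lem:switch} gives $y_j\leq y_i$, so
\[
\pi_j(\bar V')\leq\pi_i(\bar V')<\pi_i(\bar V).
\]
Moreover $g(x,\bar V')<g(x,\bar V)$, because every price in \eqref{eq:LA} falls. Thus $\ell(x,\bar V')<\ell(x,\bar V)$ almost everywhere, and $N(\bar V')<N(\bar V)$.

\textit{Continuity and limits.} Fix $\bar V$. By Lemma \ref{lem:voronoi}(i), for almost every $x$ the function $\ell(x,\cdot)$ is continuous at $\bar V$. Near $\bar V$ it is bounded uniformly in $x$, so $N$ is continuous by dominated convergence. As $\bar V\to\infty$, all the $\pi_i$ tend to zero, and $\ell\to0$ uniformly. As $\bar V\downarrow y_{\max}$, the price $\pi_k$ of a most productive city tends to infinity, and
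\[
\ell\geq g\geq\big(a_{\min}e^{-\delta D}\pi_k/y_k\big)^{\frac1{1-\beta}}\to\infty.
\]
By the intermediate value theorem and strict monotonicity, $N$ takes each value $\bar L>0$ exactly once.
\end{proof}

\begin{thebibliography}{99}

\bibitem{achdou}
Yves Achdou, Guillaume Carlier, Quentin Petit, and Daniela Tonon.
\newblock A simple city equilibrium model with an application to teleworking.
\newblock arXiv:2207.12729, 2022.

\bibitem{bansil}
Mohit Bansil and Jun Kitagawa.
\newblock An optimal transport problem with storage fees.
\newblock arXiv:1905.01249, 2019.

\bibitem{berry}
Steven Berry, Amit Gandhi, and Philip Haile.
\newblock Connected substitutes and invertibility of demand.
\newblock {\em Econometrica}, 81(5):2087--2111, 2013.

\bibitem{crippa}
Gianluca Crippa, Chlo\'e Jimenez, and Aldo Pratelli.
\newblock Optimum and equilibrium in a transport problem with queue penalization effect.
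\newblock arXiv:0811.1939, 2008.

\bibitem{galichon}
Alfred Galichon, Larry Samuelson, and Lucas Vernet.
\newblock Monotone comparative statics for equilibrium problems.
\newblock arXiv:2207.06731, 2022.

\bibitem{geiss}
Darius Gei{\ss}, Rolf Klein, Rainer Penninger, and G{\"u}nter Rote.
\newblock Optimally solving a transportation problem using Voronoi diagrams.
\newblock {\em Computational Geometry}, 46(8):1009--1016, 2013.

\bibitem{ls}
Gianandrea Lanzara and Matteo Santacesaria.
\newblock Market areas in general equilibrium.
\newblock {\em Journal of Economic Theory}, article 105675, 2023.
\newblock Results are numbered as in arXiv:2110.15849.

\bibitem{mwg}
Andreu Mas-Colell, Michael~D. Whinston, and Jerry~R. Green.
\newblock {\em Microeconomic Theory}.
\newblock Oxford University Press, 1995.

\bibitem{merigot}
Quentin M\'erigot and Boris Thibert.
\newblock Optimal transport: discretization and algorithms.
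\newblock arXiv:2003.00855, 2020.

\bibitem{milgrom}
Paul Milgrom and Chris Shannon.
\newblock Monotone comparative statics.
\newblock {\em Econometrica}, 62(1):157--180, 1994.

\bibitem{oliker}
V.~I. Oliker and L.~D. Prussner.
\newblock On the numerical solution of the equation $z_{xx}z_{yy}-z_{xy}^2=f$ and its discretizations, I.
\newblock {\em Numerische Mathematik}, 54:271--293, 1988.

\bibitem{rheinboldt}
Werner~C. Rheinboldt.
\newblock On M-functions and their application to nonlinear Gauss--Seidel iterations and to network flows.
\newblock {\em Journal of Mathematical Analysis and Applications}, 32:274--307, 1970.

\end{thebibliography}

\end{document}
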